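# Sums vs Differences: the Sample–Time Tradeoff for ICA

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $2\le k\le n$, we give an algorithm for standard ICA in dimension $n$ that reaches error $\epsilon$ from $O(n^2/k+n/\epsilon^2)$ samples in time $(2n/k)^{O(k)}\mathrm{poly}(1/\epsilon)$. The sample bound has no logarithmic factors, and the sources need only $4+\gamma$ moments. We complement it with a lower bound over the whole range: polynomial estimators of degree $D$ need $\Omega(n^2/D)$ samples, even when all sources share one known non-Gaussian law. We also show that an estimate on which the nearly linear bound of Vempala and Xiao rests is false. The analysis uses a norm bound for covariance matrices with matrix-valued weights.

## 1 Introduction

Many latent variable models can be learned by decomposing a moment tensor. The main cost of this approach is the number of samples, and it is natural to ask how far extra computation can reduce that cost.

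We study this question for Independent Component Analysis (ICA). We observe i.i.d. copies of $x=As$, where $A\in\mathbb R^{n\times n}$ is unknown and nonsingular and $s$ has independent coordinates. The goal is to recover the columns $A^{(i)}$ up to sign and order. We make the usual assumption that the fourth cumulants of the sources are bounded away from zero.

Our main result is a tradeoff between samples and time. It runs from below $n^2$ samples in polynomial time down to the optimal $O(n)$ samples. We first describe what was known.

### 1.1 Related work

Finite-sample guarantees for ICA began with Frieze, Jerrum and Kannan (1996). Building on the Fourier PCA of Goyal, Vempala and Xiao (2014), Vempala and Xiao (2015) state a polynomial-time bound of $O(K^2n\log^7 n/\epsilon^2)$ samples, assuming bounded fifth moments and $\|s\|\le K\sqrt n$. Their proof divides by an exponentially small quantity, and Proposition 3 shows that the estimate it needs is false. We therefore do not treat that bound as established.

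The closest earlier work is by Auddy and Yuan (2023), who assume more than eight moments. They show that $\Theta(n/\epsilon^2)$ samples are necessary and sufficient with unlimited computation, and that $O(n^2+n/\epsilon^2)$ suffice in polynomial time. They also give a lower bound of order $n^2/\log^{10}n$ for estimators of degree $O(\log n)$. Mao and Wein (2021) and Dudeja and Hsu (2022) prove related lower bounds for a single non-Gaussian direction. Their instances do not satisfy the ICA assumption, since all other directions are Gaussian.

Tradeoffs of our type are known for tensor PCA (Wein, El Alaoui and Moore, 2019; Hastings, 2020; Kothari and Xu, 2026) and for random overcomplete tensor decomposition (Jha, Mazzali and Xu, 2026). We borrow the lift to symmetric tensors from the tensor PCA literature. In ICA, the noise entries are dependent and heavy-tailed, and there are $n$ components of unequal strengths.

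### 1.2 Our technique and results

We reweight the covariance of the *difference* of two samples by a function of their *sum*. Every weight function then gives a matrix that is diagonal in the source basis. This leaves us free to truncate the weights and to make them matrix-valued.

**Theorem 1.** *Fix $\gamma\in(0,1]$. Let $x=As$ be an ICA model with $A$ nonsingular, $\mathbb Es_i=0$, $\mathbb Es_i^2=1$, $\mathbb E|s_i|^{4+\gamma}\le M$ and $|\mathbb Es_i^4-3|\ge\Delta$, where $0<\Delta\le1$. Let $2\le k\le n$ and $0<\epsilon<1$. With probability $1-O(n^{-\gamma/4})$,* **Lifted ICA** *finds $b_1,\dots,b_n$ such that, after reordering and for some signs $\xi_i$,*
$$\|A^{-1}(A^{(i)}-\xi_ib_i)\|\le\epsilon,\qquad\text{and hence}\qquad\|A^{(i)}-\xi_ib_i\|\le\epsilon\|A\|,$$
*for all $i$. It uses*
$$O\!\left(\Big(\frac M\Delta\Big)^{33/\gamma}\Big(\frac{n^2}{k}+\frac n{\epsilon^2}\Big)\right)$$
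*samples. Its running time is polynomial in this number and in $\binom{n+k-1}{k}\le(2en/k)^k$.*

Implied constants depend only on $\gamma$, and time counts arithmetic operations and SVDs. For fixed $M$ and $\Delta$, the theorem has the following consequences.

- For **every** fixed $c>0$, polynomial time suffices with $cn^2+O(n/\epsilon^2)$ samples.
- For fixed $\epsilon$ and $0<\alpha<1$, $O(n^{2-\alpha})$ samples suffice in time $\exp(O(n^\alpha\log n))$.
- The optimal $O(n/\epsilon^2)$ samples suffice with $k\approx\max(2,\epsilon^2n)$. For $\epsilon=O(n^{-1/2})$ this takes polynomial time. In that range we obtain Vempala and Xiao's dependence on $n$ and $\epsilon$ without the logarithms or the boundedness assumption.

One cannot take $\gamma=0$. Let each source be $\pm p^{-1/4}$ with probability $p$ and Gaussian otherwise, with total variance one. As $p\to0$ the fourth cumulant tends to $1$, while a sample of any fixed size becomes rotation invariant.

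The term $n/\epsilon^2$ is necessary by Auddy and Yuan's minimax bound. Our second theorem accounts for the term $n^2/k$.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $A$ be a Haar orthogonal matrix, and let every source have law $\frac12N(0,\frac12)+\frac12N(0,\frac32)$, whose fourth cumulant is $3/4$. Put $T=\sum_i(A^{(i)})^{\otimes4}$, so that $\|T\|_F^2=n$. If $N\ge n$ and $1\le D\le cn^2/N$, then every tensor-valued polynomial $f$ of degree at most $D$ satisfies*
$$\mathbb E\|f(x_1,\dots,x_N)-T\|_F^2\ge n-C.$$

Thus such polynomials do essentially no better than $f=0$. In contrast, suppose we know the columns to error $\epsilon$ and round them to the nearest orthogonal matrix $O$. Then, with signs matched, $\|\sum_i(O^{(i)})^{\otimes4}-T\|_F^2\le4\|O-A\|_F^2\le16\epsilon^2n$. Only the first $2D$ moments of the sources enter Theorem 2, so by Gauss–Hermite quadrature it also holds for some source law bounded by $O(\sqrt D)$.

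Under the standard heuristic that degree $D$ corresponds to time $\exp(\tilde O(D))$, the two theorems match for all sample sizes between $n$ and $n^2$. Theorem 2 is unconditional, but it does not cover all algorithms.

## 2 Outline of approach

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm, and $C,c$ denote positive constants depending at most on $\gamma$. A *leading* eigenvector is a unit eigenvector whose eigenvalue has the largest absolute value.

### 2.1 Fourier PCA

Fourier PCA diagonalizes the real part of the covariance of the sample under the weights $e^{i\theta^Tx_t}/\sum_re^{i\theta^Tx_r}$. Here $\theta\sim N(0,\sigma^2I)$ and $\sigma=\Theta(\log^{-3/2}n)$. The proof of Vempala and Xiao needs this matrix to be within $o(1)$ of its population version. It estimates the numerator and the denominator to small additive error, but the denominator has modulus $e^{-\Omega(\sigma^2n)}$.

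**Proposition 3.** *Let $x$ be uniform on $\{\pm1\}^n$, and let the sample size satisfy $n\le N\le n^{O(1)}$. The $(1,2)$ entry of the population reweighted covariance is $0$. The real part of the empirical entry converges in distribution, as $n\to\infty$, to a law with no atoms.*

*Proof.* The population matrix is diagonal by independence. Let $V=e^{i\theta^Tx}(1,x_1,x_2,x_1x_2)^T$, where subscripts denote coordinates. Given $\theta$, we have $\mathbb EVV^*=I$. The entries of $\mathbb EV$ and $\mathbb EVV^T$ are bounded by $\prod_{j\ge3}|\cos\theta_j|$ and $\prod_{j\ge3}|\cos2\theta_j|$ respectively. With high probability both products are $e^{-\Omega(\sigma^2n)}=o(N^{-1/2})$.

By the Lindeberg central limit theorem, $N^{-1/2}\sum_tV_t$ tends to a standard complex Gaussian vector $(\zeta_0,\dots,\zeta_3)$. The empirical entry therefore tends to $\zeta_3/\zeta_0-\zeta_1\zeta_2/\zeta_0^2$. ∎

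### 2.2 Sums and differences

The Kac–Bernstein theorem says that the sum and difference of two i.i.d. variables are independent only in the Gaussian case. We exploit their dependence. From four observations, form a *pair*
$$y=\tfrac12\big((x^1-x^2)-(x^3-x^4)\big)=Au,\qquad z=\tfrac12\big((x^1-x^2)+(x^3-x^4)\big)=Av.$$
Put $\kappa_i=(\mathbb Es_i^4-3)/4$, so that $\Delta/4\le|\kappa_i|\le M$.

**Lemma 4.** *The vectors $(u_i,v_i)$ are independent, and the law of $(u,v)$ is invariant under a sign change of any one of its $2n$ coordinates. Moreover,*
$$\mathbb Eu_i^2=\mathbb Ev_i^2=1,\qquad \mathbb Eu_i^2v_j^2=1+\kappa_i1_{i=j}.$$
*For unit $\theta$, both $\mathbb E|\theta^Tu|^{4+\gamma}$ and $\mathbb E|\theta^Tv|^{4+\gamma}$ are at most $CM$.*

*Proof.* We have $(u_i,v_i)=(p-q,p+q)/\sqrt2$, where $p,q$ are i.i.d. and symmetric, with variance $1$ and fourth moment $3+2\kappa_i$. The maps $(p,q)\mapsto(q,p)$ and $(p,q)\mapsto(-q,-p)$ give the sign changes. Also $\mathbb Eu_i^2v_i^2=\mathbb E(p^2-q^2)^2/4=1+\kappa_i$. The moment bound follows from the inequalities of Khintchine and Minkowski. ∎

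Consequently, for any scalar or matrix weight $B$ that depends only on $z$,
$$\mathbb E[uu^T\otimes B]=\sum_ie_ie_i^T\otimes\mathbb E[u_i^2B].\tag{1}$$
This identity involves no normalizing denominator.

### 2.3 Matrix weights

The ideal weight is $(w^Tz)^2$ with $w$ close to a column. Since we do not know such a $w$, we use one matrix that contains all these weights. Let $\mathcal S_k\subset(\mathbb R^n)^{\otimes k}$ be the space of symmetric tensors, of dimension $d=\binom{n+k-1}k$. For an $n\times n$ matrix $X$, define on $\mathcal S_k$
$$\Gamma(X)=\frac1k\sum_{j=1}^kI^{\otimes(j-1)}\otimes X\otimes I^{\otimes(k-j)}.$$
For unit $w$ we have $\langle w^{\otimes k},\Gamma(X)w^{\otimes k}\rangle=w^TXw$. The map $\Gamma$ preserves the semidefinite order and sends $I$ to $I$. The map $\mathrm{id}\otimes\Gamma$ does not increase the spectral norm.

## 3 Lifted ICA

Let $C_0$ be a sufficiently large constant. No constant denoted $C$ or $c$ will depend on it. Set
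$$\rho=\frac M\Delta,\qquad\lambda=(C_0\rho^3)^{1/\gamma},\qquad\delta=M\lambda^{-\gamma}=\frac{\Delta}{C_0\rho^2},\qquad\ell=\frac nk,\qquad\tau=\lambda^3\ell,$$
and let $N=\lceil\lambda^{11}n\ell\rceil$ and $N_1=\lceil\lambda^{11}n/\epsilon^2\rceil$. Note that $1\le M\le\rho\le\lambda$ and $M/\lambda\le\delta$. Let $\eta=C\delta$ be the error bound of Proposition 7 below.

> **Lifted ICA**$(k,\epsilon)$
>
> 1. (Isotropy) From $N$ pairs compute $W=(\frac1N\sum_ty_ty_t^T)^{-1/2}$. Multiply all later observations by $W$.
> 2. (Reweighted covariance) For $N$ new pairs, let $B_t$ be $\Gamma(z_tz_t^T)$ with its eigenvalues capped at $\tau$. Let $\chi_t=1\{\|y_t\|^2\le\lambda^3n\}$ and compute
> $$\hat H=\frac1N\sum_t\chi_t\,y_ty_t^T\otimes B_t-I.$$
> 3. (Decomposition) Obtain $\hat o_1,\dots,\hat o_n$ from **Decompose**$(\hat H,\eta)$.
> 4. (Scalar weights) Let $\omega_0=1$ and $\omega_i=\min((\hat o_i^Tz)^2,\lambda^2)$. For $0\le i\le n$, average $\omega_i\,yy^T1\{\|y\|^2\le\sqrt{nN_1}\}$ over each of three new batches of $N_1$ pairs, using the same batches for all $i$. Let $\hat\Sigma_i$ be one of the two closest averages.
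> 5. (Output) Let $q_i$ be a leading eigenvector of $\hat\Sigma_0^{-1/2}\hat\Sigma_i\hat\Sigma_0^{-1/2}-I$. Return $b_i=W^{-1}\hat\Sigma_0^{1/2}q_i$ for $1\le i\le n$.

For an operator $H$ on $\mathbb R^n\otimes\mathcal S_k$ and a unit vector $w$, write $H[w]=(I\otimes w^{\otimes k})^TH(I\otimes w^{\otimes k})$. This is an $n\times n$ matrix. The $j$th *unfolding* of a tensor is the matrix whose rows are indexed by its $j$th mode. Let $U_t\psi$ be the tensor obtained by replacing each singular value $a$ of the first unfolding of $\psi$ by $1\{a^2>t\}$.

> **Decompose**$(\hat H,\eta)$. Repeat the following $n$ times. Let $(\hat o_j,\hat\kappa_j)_{j\in J}$ be the results so far.
>
> 1. (Deflation) By semidefinite programming, find a matrix of norm at most $2$ whose columns satisfy $\|\tilde o_j-\hat o_j\|\le60\eta/\Delta$ for $j\in J$. Put $\hat H'=\hat H-\sum_{j\in J}\hat\kappa_j\,\tilde o_j\tilde o_j^T\otimes\Gamma(\tilde o_j\tilde o_j^T)$.
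> 2. (SVD) Let $\psi$ be a leading eigenvector of $\hat H'$. View it as a 3-tensor in $\mathbb R^n\otimes\mathbb R^n\otimes(\mathbb R^n\otimes\mathcal S_{k-2})$.
> 3. (Flattening) For each of the at most $n$ nonzero tensors $U_t\psi$, cap at $1$ the singular values of the second unfolding and then those of the third. Call the result $\Psi$.
> 4. (Gaussian weighting) For each $\Psi$, draw $n^C$ standard Gaussian vectors $g$. Take the top left singular vector of each $\Psi(\cdot,\cdot,g)$ as a candidate.
> 5. (Selection) Choose the candidate $w$ that maximizes $|w^T\hat H'[w]w|$. Let $w'$ be a leading eigenvector of $\hat H'[w]$, and $\hat o$ a leading eigenvector of $\hat H[w']$. Record $\hat o$ and $\hat\kappa=\hat o^T\hat H[\hat o]\hat o$.

Capping followed by Gaussian contraction is taken from Ma, Shi and Steurer (2016) and Schramm and Steurer (2017).

## 4 Analysis

We prove Theorem 1 in four steps.

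1. We bound the norm of a sample covariance with matrix weights.
2. We deduce that $\hat H$ is close to an operator that is diagonal in the source basis.
3. We show that **Decompose** finds every column to a small constant error.
4. We show that scalar reweighting reduces this error to $\epsilon$.

### 4.1 Covariance matrices with matrix weights

The matrix Bernstein inequality would multiply our sample bound by $\log d$. In the next theorem, $\log d$ enters additively instead.

**Theorem 5.** *Let $w\in\mathbb R^n$ be a random vector with $|w_a|\le R$, where $R\ge1$. Let $B$ be a random $d\times d$ matrix with $0\preceq B\preceq\tau I$. Suppose that the law of $(w,B)$ is invariant under a sign change of any coordinate of $w$, and that*
$$\mathbb E\Big[B\prod_{a\in S}w_a^2\Big]\preceq\mu I\qquad\text{for all }S\subseteq[n].$$
*Let $p\ge\log(dnR^2)$ be a positive even integer and put $\nu=n+R^2p$. For i.i.d. copies $(w_t,B_t)$ and independent random signs $\varepsilon_t$,*
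$$\Big(\mathbb E\Big\|\sum_{t=1}^N\varepsilon_t\,w_tw_t^T\otimes B_t\Big\|^p\Big)^{1/p}\le C\big(\sqrt{N\mu\tau\nu}+\tau\nu\big).$$

Gaussian inequalities of this kind are due to Haagerup and Thorbjørnsen (1999). Our proof combines the treatment of noncommuting products by Buchholz (2001) with the comparison of walks by Bandeira and van Handel (2016). It allows $B$ to depend on $w$, which our application requires.

*Proof.* Call the sum $X$. Then
$$\mathbb E\,\mathrm{tr}X^p=\sum_{t\in[N]^p,\ a\in[n]^p}\mathbb E\Big[\mathrm{tr}(B_{t_1}\cdots B_{t_p})\prod_{j=1}^p\varepsilon_{t_j}w_{t_j,a_j}w_{t_j,a_{j+1}}\Big],\qquad a_{p+1}=a_1.$$
Each term corresponds to a closed walk $a_1t_1a_2t_2\cdots$ in the complete bipartite graph on $[n]$ and $[N]$. The term vanishes unless every sample $t$ is visited, and every edge is traversed, an even number of times. Call such walks *even*.

Fix an even walk with $\alpha$ distinct samples, $\beta$ distinct coordinates and $e$ distinct edges. Suppose sample $t$ is visited $p_t\ge2$ times and has $e_t$ neighbors. Let $\omega_t\ge0$ be the product of the factors $w_{t,a}$ belonging to $t$. By hypothesis,
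$$\|\mathbb E\,\omega_tB_t^2\|\le\tau\|\mathbb E\,\omega_tB_t\|\le\tau\mu R^{2p_t-2e_t}.$$

Give the probability space of sample $t$ the measure $\omega_t\,d\mathbb P$. Read $\mathbb E[B_{t_1}\cdots B_{t_p}\prod_t\omega_t]$ from right to left, as a composition of maps between $L^2$ spaces of $\mathbb R^d$-valued functions.

- The first occurrence of $B_t$ sends a function $f$ that does not involve sample $t$ to $B_tf$. This map has norm $\|\mathbb E\omega_tB_t^2\|^{1/2}$.
- Each intermediate occurrence is a multiplication operator of norm at most $\tau$.
- The last occurrence multiplies by $B_t$ and integrates out sample $t$. It is the adjoint of a map of the first kind.

The walk is connected, so $e\ge\alpha+\beta-1$. Its term is therefore at most
$$d\prod_t\tau^{p_t-1}\mu R^{2p_t-2e_t}\le dR^2(\tau R^2)^p\Big(\frac{\mu}{\tau R^2}\Big)^\alpha R^{-2\beta}.$$

Group the walks by shape, that is, up to relabeling on each side. A shape has at most $N^\alpha n^\beta$ labelings. Put
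$$N'=\Big\lceil\frac{N\mu}{\tau R^2}\Big\rceil+p,\qquad n'=\Big\lceil\frac n{R^2}\Big\rceil+p.$$
Since $\alpha,\beta\le p$, the same shape has at least $(N\mu/\tau R^2)^\alpha(n/R^2)^\beta$ labelings in $[N']$ and $[n']$. The number of even walks on these sets equals $\mathbb E\,\mathrm{tr}Y^p$, where $Y=\sum_{t\le N'}\varepsilon_t\xi_t\xi_t^T$ and the $\xi_t$ are independent and uniform on $\{\pm1\}^{n'}$. Hence
$$\mathbb E\|X\|^p\le dR^2n'(\tau R^2)^p\,\mathbb E\|Y\|^p.$$

For unit $\theta$, the form $\theta^TY\theta$ is a sum of $N'$ independent centered variables of bounded subexponential norm. Bernstein's inequality and a $\frac14$-net of size $9^{n'}$ give $(\mathbb E\|Y\|^p)^{1/p}\le C(\sqrt{N'n'}+n')$, because $p\le n'$. The theorem now follows from $(dR^2n')^{1/p}\le C$, $R^2n'\le2\nu$ and $R^2N'\le N\mu/\tau+2\nu$. ∎

For heavy tails we use the following form of Theorem 1 of Tikhomirov (2018).

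**Theorem 6.** *Let $(q,r)$ be $(4+\gamma,\frac12)$ or $(2+\frac\gamma2,\frac\gamma6)$. Let $X\in\mathbb R^n$ be centered, with $(\mathbb E|\theta^TX|^q)^{2/q}\le\beta$ for all unit $\theta$. For $N\ge2n$ independent copies, with probability at least $1-3/n$,*
$$\Big\|\frac1N\sum_tX_tX_t^T-\mathbb EXX^T\Big\|\le C\Big(\frac{\max_t\|X_t\|^2}N+\beta\Big(\frac nN\Big)^r\Big).$$

Tikhomirov proves this for isotropic $X$, with failure probability $1/n$. In place of $(n/N)^r$ he has $(n/N)^{1-2/q}\log^4(N/n)+(n/N)^{1-2/\min(q,4)}$, which is at most $C(n/N)^r$.

To remove isotropy, let $\xi$ be an independent random sign vector and put $Y=(2\beta I-\mathbb EXX^T)^{1/2}\xi$. Apply his result to $\xi$ and to $(X\pm Y)/\sqrt{2\beta}$. Then use the identity $2XX^T=(X+Y)(X+Y)^T+(X-Y)(X-Y)^T-2YY^T$.

### 4.2 The reweighted covariance

In this subsection and the next, $A$ denotes the mixing matrix after Step 1. We assume that $\|A-O\|\le C/\lambda$ for an orthogonal matrix $O$ with columns $o_i$; Section 4.4 verifies this. In particular $\|A\|,\|A^{-1}\|\le2$. Put
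$$P_i=o_io_i^T,\qquad H=\sum_i\kappa_i\,P_i\otimes\Gamma(P_i).$$

**Proposition 7.** *With probability $1-O(1/n)$, we have $\|\hat H-H\|\le C\delta$.*

*Proof.* Let $G=\Gamma(zz^T)$ and let $B$ be its capped version. Lemma 4 gives
$$\mathbb E[yy^T\otimes zz^T]=(A\otimes A)\Big(I+\sum_i\kappa_i\,e_ie_i^T\otimes e_ie_i^T\Big)(A\otimes A)^T.$$
Applying $\mathrm{id}\otimes\Gamma$, we get $\|\mathbb E[yy^T\otimes G]-I-H\|\le CM/\lambda\le C\delta$. It therefore suffices to show that
$$S=\frac1N\sum_t\chi_t\,u_tu_t^T\otimes B_t$$
is within $C\delta$ of $\mathbb E[uu^T\otimes G]$.

If $\omega\ge0$ is a function of $(|u_a|)_a$, sign invariance gives
$$\|\mathbb E[\omega G]\|\le4\max_b\mathbb E[\omega v_b^2],\qquad\|\mathbb E[\omega\,uu^T\otimes G]\|\le4\max_{a,b}\mathbb E[\omega u_a^2v_b^2].\tag2$$

*Bias.* Independence of the $v_a$ gives $\mathrm{Var}(z^TXz)\le CM\|X\|_F^2$ for every matrix $X$. Hence, for unit $\psi\in\mathcal S_k$,
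$$\mathbb E\|(G-\mathbb EG)\psi\|^2\le CM\sum_{a,b}\|\Gamma(e_ae_b^T)\psi\|^2=CM\,\frac{kn+k(k-1)}{k^2}.$$
To see the equality, expand $\Gamma$. Two equal tensor positions contribute $nI$. Two distinct positions contribute their transposition, which fixes $\psi$. Since $\|\mathbb EG\|\le4$, we obtain $\|\mathbb EG^2\|\le CM\ell$.

We have $0\preceq G-B\preceq G$ and $G-B\preceq G^2/\tau$. By (2) and Hölder's inequality,
$$\|\mathbb E[u_a^2(G-B)]\|\le\frac{\lambda^2}\tau\|\mathbb EG^2\|+\lambda^{-\gamma}\|\mathbb E[|u_a|^{2+\gamma}G]\|\le C\delta.$$
So $\|\mathbb E[uu^T\otimes(G-B)]\|\le C\delta$ by (1).

Next, $1-\chi\le\omega:=1\{\|u\|^2>\lambda^3n/4\}$. Since $\mathbb E\|u\|^4\le CMn^2$, we have $\mathbb E\omega\le CM\lambda^{-6}$. By (2) and Hölder's inequality,
$$\|\mathbb E[(1-\chi)uu^T\otimes B]\|\le CM\lambda^{-6\gamma/(4+\gamma)}\le C\delta.$$
Thus $\mathbb ES$ is within $C\delta$ of $\mathbb E[uu^T\otimes G]$.

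*Small coordinates.* Put $R^2=\lambda^5\ell^{1-\gamma/6}$. Write $u=u'+u''$, where $u'_a=u_a1\{|u_a|\le R\}$. Define $S'$ and $S''$ by substituting $u'$ and $u''$ for $u$ in $S$, keeping the same $\chi_t$ and $B_t$.

By (2) and Lemma 4, $(u',B)$ satisfies the hypotheses of Theorem 5 with $\mu=8M$, and $\|\mathbb ES'\|\le8M$. Take the least admissible $p$. Since $n\le d\le(2e\ell)^k$,
$$p\le Ck\log(2e\ell)+C\log\lambda,\qquad\nu\le C\lambda^6n,\qquad\tau\nu/N\le C\lambda^{-2}.$$
Symmetrize $S'-\mathbb ES'$, and remove the factors $\chi_t$ by the contraction principle. Theorem 5 and Markov's inequality give $\|S'-\mathbb ES'\|\le CM/\lambda$, except with probability $e^{-p}\le1/n$.

*Large coordinates.* Here we use only $B\preceq\tau I$. Since $R^{2+\gamma}\ge\lambda^5\ell$,
$$\|\mathbb ES''\|\le\tau\|\mathbb Eu''u''^T\|\le C\tau MR^{-2-\gamma}\le CM\lambda^{-2}.$$
For $q=2+\gamma/2$ we have $\mathbb E|u_a''|^q\le CMR^{-q}$. By the inequalities of Khintchine and Minkowski, Theorem 6 applies to the symmetric vector $\chi u''$ with $\beta=CMR^{-2}$. Also $\|\chi u''\|^2\le4\lambda^3n$. So with probability at least $1-3/n$,
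$$\|S''\|\le CM\lambda^{-2}+C\tau\Big(\frac{\lambda^3n}N+MR^{-2}\ell^{-\gamma/6}\Big)\le CM\lambda^{-2}.$$

Finally, the Cauchy–Schwarz inequality gives
$$\|S-S'\|\le2\sqrt{\|S'\|\|S''\|}+\|S''\|\le CM/\lambda,$$
and the same bound holds for $\|\mathbb ES-\mathbb ES'\|$. Hence $\|S-\mathbb ES\|\le C\delta$. ∎

### 4.3 Decomposition

**Proposition 8.** *Suppose $\|\hat H-H\|\le\eta\le c\Delta/\rho^2$, with $c$ sufficiently small. With probability at least $1-1/n$,* **Decompose** *returns vectors with $\|\hat o_i-o_i\|\le30\eta/\Delta$ for all $i$, up to signs and order.*

*Proof.* We use induction on the rounds. Suppose the bound holds for all $j\in J$. Then also $|\hat\kappa_j-\kappa_j|\le C\rho\eta$.

*Deflation.* The true columns show that the semidefinite program is feasible, with slack. A matrix with columns $f_j\otimes g_j$ has norm at most $\|F\|\max_j\|g_j\|$, where $F$ has columns $f_j$. Apply this to both terms of
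$$\tilde o_j\otimes\tilde o_j-o_j\otimes o_j=(\tilde o_j-o_j)\otimes\tilde o_j+o_j\otimes(\tilde o_j-o_j).$$
The matrices with columns $\tilde o_j\otimes\tilde o_j$ and $o_j\otimes o_j$ thus differ by at most $C\eta/\Delta$ in norm. Since $\mathrm{id}\otimes\Gamma$ is a contraction,
$$\|\hat H'-H'\|\le\eta':=C\rho\eta,\qquad\text{where }H'=\sum_{i\notin J}\kappa_iP_i\otimes\Gamma(P_i).$$

*The eigenvector.* Let $\kappa=\max_{i\notin J}|\kappa_i|$ and $J^+=\{i\notin J:|\kappa_i|\ge0.99\kappa\}$. The tensor $\psi$ is symmetric in its last $k$ positions, so
$$\kappa-2\eta'\le|\langle\psi,H'\psi\rangle|\le\sum_{i\notin J}|\kappa_i|\,\|(P_i\otimes P_i\otimes I)\psi\|_F^2.$$
The projection $\sum_{i\in J^+}P_i\otimes P_i$ on positions $1,2$ therefore removes at most $200\eta'/\kappa$ of the squared norm of $\psi$. The same is true on positions $1,3$, and the two projections commute. Applying both gives
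$$\psi_0=\sum_{i\in J^+}o_i\otimes o_i\otimes c_i,\qquad\|\psi-\psi_0\|_F\le\zeta:=20\sqrt{\eta'/\kappa},$$
where the $c_i$ are mutually orthogonal. By the choice of $c$, the number $\zeta$ is as small as we wish.

*Flattening.* The tensor $U_t\psi_0$ is the sum of $o_i\otimes o_i\otimes\bar c_i$ over those $i$ with $\|c_i\|^2>t$, where $\bar c_i=c_i/\|c_i\|$. Let $r_t$ be the number of such $i$. Then $\int_0^\infty r_t\,dt=\|\psi_0\|_F^2\ge\frac12$. By Claim 11 in the appendix, some $t$ satisfies $r_t\ge1$ and $\|U_t\psi-U_t\psi_0\|_F^2\le4\zeta r_t$.

Capping an unfolding is the Frobenius projection onto a convex set containing $U_t\psi_0$, so it does not increase this distance. It also acts as a contraction on one mode, so it does not increase the norms of the other unfoldings. Hence all three unfoldings of $\Psi$ have norm at most $1$. Averaging over the $r_t$ components, some $i\in J^+$ satisfies $\Psi(o_i,o_i,\bar c_i)\ge1-2\sqrt\zeta$.

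*Gaussian weighting.* Let $Y_0=\Psi(\cdot,\cdot,\bar c_i)$. Then $\|Y_0\|_F\le1$, and so $\|Y_0-P_i\|_F^2\le4\sqrt\zeta$. Write $\Psi(\cdot,\cdot,g)=g_0Y_0+Y$, where $g_0=g^T\bar c_i$.

The centered Gaussian matrix $Y$ is independent of $g_0$ and satisfies $\mathbb EYY^T\preceq I$ and $\mathbb EY^TY\preceq I$. For such a matrix, $\Pr(\|Y\|\ge a)\le2ne^{-a^2/2}$ (Tropp, 2012). Thus with probability at least $n^{-O(1)}$, $g_0$ exceeds $\|Y\|$ by a large constant factor. By Wedin's theorem the candidate $w$ is then within $0.01$ of $\pm o_i$, and $|w^TH'[w]w|\ge0.98\kappa$. With $n^C$ trials, such a candidate appears except with probability $n^{-2}$.

*Selection.* The chosen $w$ satisfies $|\sum_{j\notin J}\kappa_j(w^To_j)^4|\ge0.9\kappa$. So $|\kappa_i|(w^To_i)^2\ge0.9\kappa$ for some $i\notin J$, and all other eigenvalues of $H'[w]$ have modulus at most $0.1\kappa$. By the Davis–Kahan theorem, $w'$ is within $C\eta'/\Delta$ of $\pm o_i$.

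The eigenvalue of $H[w']$ at $o_i$ now has modulus at least $\Delta/5$. The others have modulus at most $M(C\eta'/\Delta)^2\le\Delta/10$. Since $\|\hat H[w']-H[w']\|\le\eta$, a second application of Davis–Kahan puts $\hat o$ within $30\eta/\Delta$ of $\pm o_i$. This completes the induction. ∎

### 4.4 Sample complexity and error analysis

*Proof of Theorem 1.* We begin with Step 1. The Marcinkiewicz–Zygmund inequality gives $\mathbb E|\|u\|^2-n|^{2+\gamma/2}\le CMn^{1+\gamma/4}$. Therefore
$$\Pr\Big(\max_{t\le N}\|u_t\|^2>\frac N\lambda\Big)\le CNMn^{1+\gamma/4}\Big(\frac{2\lambda}N\Big)^{2+\gamma/2}\le Cn^{-\gamma/4}.$$
By Theorem 6, the matrix $\frac1N\sum_tu_tu_t^T$ is within $C/\lambda$ of $I$ with probability $1-O(n^{-\gamma/4})$. Its inverse is $(WA)^T(WA)$, so $WA$ is within $C/\lambda$ of an orthogonal matrix.

The first error measure in the theorem is invariant under linear changes of coordinates, so we now write $A$ for $WA$. For large $C_0$, Propositions 7 and 8 apply. Up to signs and order, they give $\|A^T\hat o_i-e_i\|\le C\delta/\Delta$.

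Let $\Sigma_i=\mathbb E[\omega_iyy^T]$. By (1), we have *exactly* $\Sigma_i=AD_iA^T$ with $D_i$ diagonal, and $D_0=I$. For $i\ge1$ put $\theta=A^T\hat o_i$. Lemma 4 gives
$$\mathbb E[u_a^2(\theta^Tv)^2]=\|\theta\|^2+\kappa_a\theta_a^2.$$
Capping the weight changes this by at most $\lambda^{-\gamma}\mathbb E[u_a^2|\theta^Tv|^{2+\gamma}]\le C\delta$. Hence
$$\|D_i-I-\kappa_ie_ie_i^T\|\le C\rho\delta\le\Delta/100.$$
Let $Q=\Sigma_0^{-1/2}A$, which is orthogonal. The matrix
$$\Sigma_0^{-1/2}\Sigma_i\Sigma_0^{-1/2}-I=Q(D_i-I)Q^T$$
has leading eigenvector exactly $Qe_i$, with a gap of at least $\Delta/5$ in absolute value.

It remains to bound the sampling error in Step 4. Discarding the long vectors creates a bias of at most
$$\lambda^2\,\big\|\mathbb E[\|y\|^2yy^T]\big\|/\sqrt{nN_1}\le C\lambda^2M\sqrt{n/N_1}.$$
Apply Theorem 6 to the symmetric vector $\sqrt{\omega_i}\,y\,1\{\|y\|^2\le\sqrt{nN_1}\}$, with $q=4+\gamma$ and $\beta=C\lambda^2M$. Except with probability $3/n$, a batch average is within
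$$\epsilon'=C\lambda^2M\sqrt{n/N_1}\le C\epsilon\lambda^{-2}$$
of $\Sigma_i$. If two of the three averages are this accurate, then $\|\hat\Sigma_i-\Sigma_i\|\le3\epsilon'$. By a union bound, this holds for all $i$ with probability $1-O(1/n)$.

The square root and its inverse are Lipschitz in spectral norm near $\Sigma_0$. So the matrix in Step 5 has error at most $CM\epsilon'$. By Davis–Kahan, $q_i$ is within $C\rho\epsilon'$ of $\pm Qe_i$. Thus $A^{-1}\hat\Sigma_0^{1/2}q_i$ is within $C\rho\epsilon'\le\epsilon$ of $\pm e_i$, as required.

The algorithm uses $8N+12N_1$ observations. Every step takes time polynomial in this number and in $d$. ∎

## 5 The lower bound

Notation in this section is independent of Sections 3 and 4. We use Theorem 2.2 of Schramm and Wein (2022).

**Theorem 9.** *Let $Y=X+Z$, where $Z$ is a standard Gaussian vector independent of $(X,\phi)$, $\phi$ is a scalar, and all moments are finite. For every polynomial $f$ of degree at most $D$,*
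$$\mathbb E(f(Y)-\phi)^2\ge\mathbb E\phi^2-\sum_{|\alpha|\le D}\frac{\kappa_\alpha^2}{\alpha!},$$
*where $\kappa_\alpha$ is the joint cumulant of $\phi$ and $\alpha_j$ copies of each $X_j$.*

Let $w$ equal $g/\sqrt2$ or $ig/\sqrt2$ with equal probability, where $g\sim N(0,1)$. Then $\mathbb Ee^{aw}=\cosh(a^2/4)$. The moments $h_r=\mathbb Ew^r$ vanish unless $4\mid r$, and they satisfy $0\le h_r\le\sqrt{r!}$.

Let $w_0,\dots,w_N\in\mathbb C^n$ have i.i.d. entries with this law, independent of $A$. For $m=(m_0,\dots,m_N)$, let $K_m$ be the joint cumulant tensor of $m_t$ copies of $Aw_t$, for $0\le t\le N$. Write $m!=\prod_tm_t!$. Since $iw_t$ has the same law as $w_t$, the tensor $K_m$ vanishes unless every $m_t$ is divisible by $4$.

**Lemma 10.** *If $1\le L=\sum_tm_t\le n/2$, then $\|K_m\|_F\le n\,(CL/n)^{L/4}\sqrt{m!}$.*

*Proof.* We express $K_m$ as a sum over connected configurations, in the spirit of Collins (2003). Connectivity will let us replace the dimension $n$ by $3L$.

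*Moments.* Let $V$ be an ordered set of $L$ tensor positions, of which $m_t$ have type $t(v)=t$. For a pairing $\sigma$ of $V$, let $E_\sigma$ be the tensor product of identity matrices along its pairs. Define
$$\mu_\sigma(n)=\mathbb E\prod_{\{v,v'\}\in\sigma}\ \sum_{j=1}^nw_{t(v),j}\,w_{t(v'),j}.$$
The Gram matrix $\mathsf G=(\langle E_\sigma,E_\pi\rangle)$ is nonnegative and symmetric, with row sums $n(n+2)\cdots(n+L-2)$. So $\|\mathsf G\|\le(2n)^{L/2}$. The Weingarten formula (Collins and Śniady, 2006) gives
$$\mathbb E\bigotimes_{v\in V}Aw_{t(v)}=\sum_{\pi,\sigma}\mathsf G^{-1}(\sigma,\pi)\,\mu_\sigma(n)\,E_\pi.\tag3$$

List the pairs of $\pi$ in order of their smaller elements $a_1<a_2<\cdots$. Let $J_l$ be the sum of the $2(l-1)$ transpositions that exchange $a_l$ with an element of an earlier pair. The $J_l$ commute, and $\mathsf G\pi=\prod_l(n+J_l)\pi$ (Zinn-Justin, 2010, Proposition 3). Since $\mathsf G$ commutes with permutations, $\mathsf G^{-1}\pi=\prod_l(n+J_l)^{-1}\pi$. Expanding the geometric series gives
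$$\mathsf G^{-1}(\sigma,\pi)=n^{-L/2}\sum_{q\ge0}(-n)^{-q}P_q(\sigma,\pi).$$
Here $P_q(\sigma,\pi)$ counts the words of $q$ transpositions that carry $\pi$ to $\sigma$ and consist of terms of $J_1$, then terms of $J_2$, and so on.

Each $P_q$ is symmetric, because $\mathsf G^{-1}$ is symmetric for all large $n$. The nonnegative symmetric matrix $P=\sum_q(2L)^{-q}P_q$ has column sums $\prod_l(1-(l-1)/L)^{-1}$. Hence $\|P\|\le2^{L/2}$.

Cumulants add over the $n$ independent coordinates, so
$$\mu_\sigma(n)=\sum_{\mathcal Q}n^{|\mathcal Q|}\prod_{F\in\mathcal Q}\mathrm{cum}(F).$$
Here $\mathcal Q$ ranges over the partitions of the set of pairs of $\sigma$. The number $\mathrm{cum}(F)$ is the joint cumulant of the variables $w_{t(v),1}w_{t(v'),1}$ for $\{v,v'\}\in F$. We write $\mathrm{mom}(F)\ge0$ for their joint moment.

*Connected configurations.* We have now written (3) as an absolutely convergent sum over configurations $(\pi,\text{word},\mathcal Q)$. Join two positions if they share a pair of $\pi$, a transposition of the word, or a block of $\mathcal Q$.

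A configuration is the same thing as a partition of $V$ together with a connected configuration on each part, and its term is the tensor product of the terms of the parts. The same expansion holds for every subset of $V$. By the moment–cumulant formula, $K_m$ is therefore the sum over connected configurations.

In a connected configuration, the blocks of $\mathcal Q$ and the transpositions already connect $V$. Indeed, a union of pairs of $\sigma$ that is preserved by all the transpositions is also a union of pairs of $\pi$. It follows that $q\ge|\mathcal Q|-1$. Since $n\ge2L$, we get
$$n^{|\mathcal Q|-q}\le n\,(2L)^{|\mathcal Q|-q}.$$

Next, $|\mathrm{cum}(F)|\le\sum_{\mathcal R}(|\mathcal R|-1)!\prod_{F'\in\mathcal R}\mathrm{mom}(F')$, where $\mathcal R$ ranges over the partitions of $F$. Counting permutations by their cycles then gives
$$\sum_{\mathcal Q}(2L)^{|\mathcal Q|}\prod_{F\in\mathcal Q}|\mathrm{cum}(F)|\le\sum_{\mathcal R}2L(2L+1)\cdots(2L+|\mathcal R|-1)\prod_{F\in\mathcal R}\mathrm{mom}(F)\le\mu_\sigma(3L).$$
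In this display $\mathcal R$ ranges over the partitions of all the pairs. The last inequality holds because $\mu_\sigma(3L)$ is the same sum with coefficients $3L(3L-1)\cdots(3L-|\mathcal R|+1)$.

So the coefficient of $E_\pi$ in $K_m$ has modulus at most $n^{1-L/2}\sum_\sigma P(\sigma,\pi)\mu_\sigma(3L)$. Our bounds on $\|\mathsf G\|$ and $\|P\|$ give
$$\|K_m\|_F\le C^Ln^{1-L/4}\Big(\sum_\sigma\mu_\sigma(3L)^2\Big)^{1/2}.\tag4$$

*Counting labelings.* Expand $\mu_\sigma(3L)$ over the labelings $V\to[3L]$ that are constant on the pairs of $\sigma$. The *table* $\beta$ of a labeling records the number $\beta_{tj}$ of positions with type $t$ and label $j$. Its row sums are $m_t$. Denote its column sums by $c_j$, and put $\beta!=\prod_{t,j}\beta_{tj}!$.

A labeling contributes $\prod_{t,j}h_{\beta_{tj}}\le\sqrt{\beta!}$, and it contributes $0$ unless all $\beta_{tj}$ are divisible by $4$. We consider only such tables. Let $\nu_\beta(\sigma)$ count the labelings with table $\beta$ that are constant on the pairs of $\sigma$. Choosing the labeling first gives
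$$\sum_\sigma\nu_\beta(\sigma)=\frac{m!}{\beta!}\prod_j(c_j-1)!!\le\frac{m!}{\beta!}\prod_jc_j^{c_j/2}.$$
With $f_{tj}=\beta_{tj}/m_t$, the Cauchy–Schwarz inequality gives, for each $\sigma$,
$$\nu_\beta(\sigma)\prod_{t,j}f_{tj}^{\beta_{tj}/2}\le\prod_{\{v,v'\}\in\sigma}\sum_j\sqrt{f_{t(v)j}f_{t(v')j}}\le1.$$

Combine these two bounds through $\|\nu_\beta\|_2^2\le\|\nu_\beta\|_1\|\nu_\beta\|_\infty$. Writing $\beta_{tj}=4b_{tj}$ and using $b^b\ge b!$, we get
$$\sqrt{\beta!}\,\|\nu_\beta\|_2\le\sqrt{m!}\prod_{t,j}\Big(\frac{m_tc_j}{4b_{tj}}\Big)^{b_{tj}}\le\sqrt{m!}\,L^{L/4}\prod_{t,j}\frac{(m_tc_j/4L)^{b_{tj}}}{b_{tj}!}.$$
For fixed $(c_j)$, the sum of the last product over all $b$ is at most $\exp(\sum_{t,j}m_tc_j/4L)=e^{L/4}$. There are at most $2^{4L}$ choices of $(c_j)$. By the triangle inequality, the square root in (4) is at most $C^LL^{L/4}\sqrt{m!}$. ∎

*Proof of Theorem 2.* Each source can be written as $z+g/\sqrt2$, where $z$ is $0$ or a standard Gaussian with equal probability and $g$ is an independent standard Gaussian. So $\sqrt2x_t$ is $\sqrt2Az_t$ plus standard Gaussian noise that is independent of $A$ and the $z_t$. Theorem 9 therefore applies to each entry of $T$.

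The joint cumulants of $T$ with the vectors $Az_t$ have generating function
$$\frac{\mathbb E[T\exp(\sum_t\theta_t^TAz_t)]}{\mathbb E\exp(\sum_t\theta_t^TAz_t)}.$$
We have $\mathbb Ee^{az}=e^{a^2/4}\mathbb Ee^{aw}$, and $A$ is orthogonal. So this ratio is unchanged when each $z_t$ is replaced by $w_t$. Moreover,
$$\mathbb E[e^{\theta_0^TAw_0}\mid A]=1+\frac{h_4}{24}\langle T,\theta_0^{\otimes4}\rangle+O(\|\theta_0\|^8).$$
Hence the joint cumulant tensor of $T$ with $m_t$ copies of $Az_t$, for $1\le t\le N$, equals $K_m/h_4$ with $m_0=4$. Summing Theorem 9 over the entries of $T$ gives
$$n-\mathbb E\|f-T\|_F^2\le C\sum_{0\le j\le D/4}16^j\sum_{\substack{m_0=4\\ m_1+\dots+m_N=4j}}\frac{\|K_m\|_F^2}{m!}.$$

Since $1\le D\le cn$, we have $D+4\le n/2$ for small $c$, so Lemma 10 applies. The term $j=0$ is $O(1)$. For $j\ge1$, at most $\binom{N+j-1}j\le(2eN/j)^j$ vectors $m$ contribute. The $j$th term is therefore at most
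$$C\Big(\frac{32eN}j\Big)^jn^2\Big(\frac{C(j+1)}n\Big)^{2j+2}\le C(j+1)^2\Big(\frac{CND}{n^2}\Big)^j.$$
These terms sum to $O(1)$ when $ND\le cn^2$. ∎

## 6 Conclusion

At constant accuracy, ICA can be solved from $O(n^2/k)$ samples in time $(2n/k)^{O(k)}$, while polynomials of degree much smaller than $k$ learn almost nothing about $T$ from that many samples. In particular, with $\tilde O(n)$ samples, every polynomial estimator of degree up to $n/\mathrm{polylog}(n)$ fails. This is evidence that no polynomial-time algorithm attains nearly linear sample complexity.

We have not optimized the exponent of $M/\Delta$, and its correct value is open. It would also be interesting to derive the lower bound for all efficient algorithms from a standard hardness assumption.

## 7 Appendix

The following is a matrix form of an argument of Connes (1976).

**Claim 11.** *If $\|\psi\|_F,\|\psi_0\|_F\le1$, then*
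$$\int_0^\infty\|U_t\psi-U_t\psi_0\|_F^2\,dt\le2\|\psi-\psi_0\|_F.$$

*Proof.* Identify each tensor with its first unfolding. Let $X=\begin{pmatrix}0&\psi\\\psi^T&0\end{pmatrix}$, and define $X_0$ in the same way. Let $(a_j,p_j)$ and $(b_l,q_l)$ be their orthonormal eigenpairs. For any function $f$,
$$\|f(X)-f(X_0)\|_F^2=\sum_{j,l}(f(a_j)-f(b_l))^2(p_j^Tq_l)^2.$$
Take $f_t(a)=\mathrm{sgn}(a)1\{a^2>t\}$. Checking the cases of equal and opposite signs shows that
$$\int_0^\infty(f_t(a)-f_t(b))^2\,dt\le|a-b|(|a|+|b|).$$
By the Cauchy–Schwarz inequality,
$$2\int_0^\infty\|U_t\psi-U_t\psi_0\|_F^2\,dt\le\|X-X_0\|_F\big(\|X\|_F+\|X_0\|_F\big)\le4\|\psi-\psi_0\|_F.\qquad∎$$
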